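\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\SLS}{\mathbb{B}^{\frac{\infty}{2}}_{0}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{\Large\bf Factorization of affine crystals \\[2mm]
into lowest weight, level-zero, \\[2mm]
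and highest weight parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an affine Lie algebra with at least three simple roots, every
connected regular crystal is shown to factor uniquely as
$\CB(-\Lambda^-)\otimes B_0\otimes\CB(\Lambda^+)$, where no further lowest
or highest weight crystal can be split off from $B_0$. No finiteness
assumption is made. For the crystal of any categorical action, we prove
that $B_0$ has level zero and that its weights lie in the convex hull of
its extremal weights. For a component of any tensor product of extremal
weight crystals of untwisted type, $B_0$ is a crystal of semi-infinite
Lakshmibai-Seshadri paths.
\end{abstract}

\section{Introduction.}

The crystal basis $\CB(\nu)$ of an extremal weight module over a quantum
affine algebra (\cite{Kas94}) is of one of three kinds, according to the
sign of the level of $\nu$. In positive or negative level it is a highest
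weight crystal $\CB(\Lambda)$ or a lowest weight crystal $\CB(-\Lambda)$,
and Littelmann's path model \cite{Lit95} describes it. In level zero,
Ishii, Naito, and Sagaki \cite{INS} described it by semi-infinite
Lakshmibai-Seshadri (SiLS for short) paths. In particular, for $\lambda$
level-zero dominant, all the components of $\CB(\lambda)$ are copies of one
explicit crystal $\SLS(\lambda)$. Adachi and Koike \cite{AdK} have recently
extended the SiLS model to twisted types.

These results describe particular crystals. It is natural to ask what an
\emph{arbitrary} affine crystal looks like. The usual axiomatic class is
that of regular crystals, that is, crystals whose restrictions to the rank
two subdiagrams come from integrable modules. A regular crystal whose
weights are bounded above is a union of highest weight crystals
(\cite{KMN}; see also \cite{St}). Kang and Kashiwara \cite{KK} went beyond
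this case. They studied crystals having a \emph{core}, a part to which the
raising operators lead and from which they do not escape. When the core is
suitably regular, they recovered the crystal as a tensor product of the
core with a highest weight crystal. Their paper is the closest predecessor
of the present one. The corresponding modules, tensor products of highest
weight modules and loop modules, were found by Chari and Pressley
\cite{CP}.

In general, however, a crystal has no core in either direction. For
example, if $\Lambda\ne0$, then $\CB(-\Lambda)\otimes\CB(\Lambda)$ is
connected and has level zero, but both the raising and the lowering
operators carry each of its elements off to infinity. The main result of
this paper requires neither a core nor any finiteness condition. Weights
are taken modulo the null root throughout.

\begin{ithm}
Let $\Fg$ be an affine Lie algebra with at least three simple roots, and
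let $B$ be a connected regular crystal.
\begin{enumerate}
\item[(1)] There exist unique dominant weights $\Lambda^\pm$ and a connected
regular crystal $B_0$, reduced in the sense of Definition~\ref{def:red}
and unique up to isomorphism, such that
\[
B\cong\CB(-\Lambda^-)\otimes B_0\otimes\CB(\Lambda^+).
\]
\item[(2)] Suppose that $B$ is a component of the crystal of a positive
perfect basis, for example of the crystal of simple objects in a
categorical $\Fg$-action. Then $B_0$ has level zero. It contains an
extremal element, of weight $\lambda$ say, and all its weights lie in the
convex hull of the finite set $W\lambda$.
\item[(3)] Suppose that $\Fg$ is untwisted and that $B$ is a component of
$\CB(\nu_1)\otimes\cdots\otimes\CB(\nu_n)$, for integral weights $\nu_j$ of
arbitrary levels. Then $B_0\cong\SLS(\lambda)$ for a unique level-zero
dominant weight $\lambda$.
\end{enumerate}
\end{ithm}

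Thus every categorical action splits, at the level of crystals, into a
negative-level part, a bounded level-zero part, and a positive-level part.
Part (3) gives a normal form for the crystal generated by a Littelmann path
that is not assumed to be dominant (Corollary~\ref{cor:path}).

The theorem stops short of a complete classification, because the possible
factors $B_0$ are not listed. Even for finite $B_0$, such a list would
contain all Kirillov-Reshetikhin crystals (see \cite{JS} for an account of
these). Also, we do not know whether the conclusion of (2) holds for every
regular crystal.

Both (1) and (2) are proved by raising an element as far as possible along
a reduced word of a large translation, and recording the values of $\vp_i$
that occur. In finite type these numbers are edge lengths of a
Mirkovi\'c-Vilonen polytope (cf.\ \cite{E}). For (1), we show that a lower
bound on them in one direction propagates across the walls of the Weyl
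chambers to all directions. For (2), we show that they stabilize. The
reason is that the raising process of any vector in any integrable module
is reproduced by a single finitely generated module over an affine
preprojective algebra, and this algebra is noetherian. Here we use the
construction of Kashiwara and Saito \cite{KS} and the tilting ideals of
\cite{IR,BIRS}. These ideals were applied to affine crystals, through
finite-dimensional modules, by Baumann, Kamnitzer, and Tingley \cite{BKT}.
Part (3) is a short deduction from (1) and \cite{Kas94,BN,INS}.

Notation is fixed in \S\ref{sec:pre}. In \S\ref{sec:main} we state the main
results, and derive (1) from two propositions whose proofs occupy
\S\ref{sec:glue}. Stabilization is proved in \S\ref{sec:stab}. Parts (2)
and (3) are proved in \S\ref{sec:bdd} and \S\ref{sec:path}, respectively.

\section{Regular crystals and translations.}\label{sec:pre}

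\subsection{Affine root data.}\label{subsec:root}

Let $\Fg$ be the derived affine Lie algebra over $\BC$ with Cartan matrix
$(a_{ij})_{i,j\in I}$, where $|I|\ge3$. Twisted types are allowed. Let
$P=\bigoplus_{i}\BZ\Lambda_i$ be the classical weight lattice, and let
$P^+=\sum_i\BZ_{\ge0}\Lambda_i$. We write $\mu(i)$ for the coefficient of
$\Lambda_i$ in $\mu$, and $\lev\mu$ for the level of $\mu$. Let $\delta$ be
the null root, and let $W=\langle r_i\mid i\in I\rangle$ be the Weyl group.
Proper parabolic subgroups of $W$ are finite.

The level-zero part of $P\otimes\mathbb{R}$ is a Euclidean space of
dimension $|I|-1\ge2$, on which $W$ acts through a finite reflection group.
It contains a lattice $M$ that indexes the translations $t_\xi\in W$, and
\[
t_\xi\beta=\beta-(\beta,\xi)\delta
\]
for every real root $\beta$ (\cite[\S6.5]{Kac}). We call $\xi\in M$
\emph{regular} if $(\beta,\xi)\neq0$ for all real roots $\beta$.

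Set $\Inv(w):=\{\beta>0\mid w\beta<0\}$. We write $v\le w$ if
$\Inv(v)\subset\Inv(w)$. Equivalently, $w=uv$ with
$\ell(w)=\ell(u)+\ell(v)$. For $0\ne\xi\in M$, set
\[
W(\xi):=\bigl\{w\in W\mid(\beta,\xi)>0\text{ for all }\beta\in\Inv(w)\bigr\}.
\]
The sets $\Inv(t_{N\xi})$, $N\ge0$, increase and exhaust
$\{\beta>0\mid(\beta,\xi)>0\}$. The following facts are consequences.
\begin{enumerate}
\item[(W1)] The chain $t_\xi\le t_{2\xi}\le\cdots$ is cofinal in $W(\xi)$.
\item[(W2)] If $(\alpha_i,\xi)>0$, then $w\mapsto wr_i$ maps $W(r_i\xi)$
onto the cofinal subset $\{w\in W(\xi)\mid w\ge r_i\}$.
\item[(W3)] If $\xi$ is regular and $\xi_0\ne0$ lies in the closure of its
chamber, then $W(\xi_0)\subset W(\xi)$.
\end{enumerate}
Since the dimension is at least two, the closures of two adjacent chambers
share a nonzero element of $M$. Hence:
\begin{enumerate}
\item[(W4)] Any two nonzero elements of $M$ are linked by a chain of pairs
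$\{\xi_0,\xi\}$ as in (W3).
\end{enumerate}

Take a reduced expression $t_\xi=r_{i_p}\cdots r_{i_1}$, and extend
$i_1,\dots,i_p$ periodically. We call the resulting sequence
$(i_k)_{k\ge1}$ a \emph{$\xi$-word}. Each expression
$w_k=r_{i_k}\cdots r_{i_1}$ is reduced, and each $i\in I$ occurs in every
period.

\subsection{Regular crystals.}

All crystals have weights in $P$. The functions $\ve_i$ and $\vp_i$ measure
the distances to the two ends of the $i$-string. We set
$\ve(b):=\sum_i\ve_i(b)\Lambda_i$ and $\vp(b):=\sum_i\vp_i(b)\Lambda_i$.

A crystal is \emph{regular} if, for every $J\subset I$ with $|J|\le2$, each
of its $J$-components is the crystal of a finite-dimensional irreducible
module of type $J$. Examples are $\CB(\Lambda)$ and $\CB(-\Lambda)$ for
$\Lambda\in P^+$. Their highest and lowest elements, respectively, are
denoted by $u_{\Lambda}$ and $u_{-\Lambda}$. Regularity is preserved by
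tensor products. It is also preserved by the duality $B\mapsto B^\vee$,
which reverses all arrows and the order of tensor factors.

An \emph{ancestor} of $b$ is an element $e_{j_n}\cdots e_{j_1}b$ with
$n\ge0$. We put $E_ib:=e_i^{\ve_i(b)}b$. In a regular crystal,
\begin{equation}\label{eq:mono}
\vp_j(E_ib)\le\vp_j(b)\qquad\text{for }i\ne j.
\end{equation}
Indeed, in the path model of rank two, $e_i$ adds to a path $\pi$ a
nondecreasing function times $\alpha_i$, while
$\vp_j(\pi)=\max_t\langle\alpha_j^\vee,\pi(1)-\pi(t)\rangle$.

We use Kashiwara's convention for tensor products. Thus $e_i$ acts on the
first factor of $b\otimes c$ if $\vp_i(b)\ge\ve_i(c)$, and $f_i$ does so if
$\vp_i(b)>\ve_i(c)$. With $x_+:=\max(x,0)$, we have
\begin{equation}\label{eq:tensor}
E_i(b\otimes c)=E_ib\otimes e_i^{(\ve_i(c)-\vp_i(b))_+}c,\qquad
\vp_i(b\otimes c)=\vp_i(c)+(\vp_i(b)-\ve_i(c))_+ .
\end{equation}

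\subsection{String data and Lusztig data.}

Let $b$ be an element of a regular crystal, and let
$w=w_k=r_{i_k}\cdots r_{i_1}$ be a reduced expression. Set
\[
b_0:=b,\qquad b_l:=E_{i_l}b_{l-1},\qquad
a_l:=\ve_{i_l}(b_{l-1}),\qquad n_l:=\vp_{i_l}(b_{l-1}).
\]
We call $(a_l)$ the \emph{string data} and $(n_l)$ the \emph{Lusztig data}
of $b$ along the word. Since
$\wt b_l=r_{i_l}(\wt b_{l-1}-n_l\alpha_{i_l})$, we have
\begin{equation}\label{eq:vertex}
w_k^{-1}\wt b_k=\wt b-\sum_{l\le k}n_l\beta_l,\qquad
\text{where }\beta_l:=w_{l-1}^{-1}\alpha_{i_l}\in\Inv(w_k).
\end{equation}

\begin{lem}\label{lem:braid}
The element $E_wb:=b_k$ depends only on $w$. Suppose that $b$ and $b'$ are
elements of the same weight in two regular crystals. If their string data
agree along one reduced expression of $w$, then they agree along all.
\end{lem}

\begin{proof}
It is enough to treat a single braid move, involving $J=\{i,j\}$. Both
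sides of the move raise an element to the highest element of its
$J$-component, which gives the first assertion. Suppose that two elements
have the same weight and the same string data along one side. Then their
$J$-components have the same highest weight, and the isomorphism between
these components matches the two elements.
\end{proof}

\section{Factorization theorem.}\label{sec:main}

\subsection{Factorization of regular crystals.}

\begin{define}\label{def:red}
For a regular crystal $B$ and $\Lambda\in P^+$, set
\[
H_\Lambda(B):=\bigl\{b\in B\mid \vp_i(c)\ge\Lambda(i)
\text{ for all $i\in I$ and all ancestors $c$ of $b$}\bigr\}.
\]
We say that $B$ is \emph{right reduced} if $H_\Lambda(B)=\emptyset$ for all
$\Lambda\ne0$, and \emph{left reduced} if $B^\vee$ is right reduced. It is
\emph{reduced} if it is both.
\end{define}

\begin{thm}\label{thm:main}
The assignment
\[
(\Lambda^-,B_0,\Lambda^+)\mapsto
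B=\CB(-\Lambda^-)\otimes B_0\otimes\CB(\Lambda^+),
\]
where $\Lambda^\pm\in P^+$ and $B_0$ is a reduced connected regular
crystal, induces a bijection from the isomorphism classes of such triples
onto those of connected regular crystals. Moreover, the Lusztig data of any
$b\in B$ along any $\xi$-word satisfy
\begin{equation}\label{eq:liminf}
\Lambda^+(i)=\liminf_{k\to\infty,\ i_k=i}n_k\qquad\text{for all }i\in I.
\end{equation}
\end{thm}

The theorem follows from two propositions.

\begin{prop}[proved in \S\ref{subsec:crit}]\label{prop:crit}
Let $B$ be a regular crystal, and let $\Lambda\in P^+$.
\begin{enumerate}
\item[(1)] Fix a $\xi$-word. Then $b\in H_\Lambda(B)$ if and only if the
Lusztig data of $b$ along this word satisfy $n_k\ge\Lambda(i_k)$ for all $k$.
\item[(2)] The set $B^\Lambda:=H_\Lambda(B)\otimes u_{-\Lambda}$ is a union
of components of $B\otimes\CB(-\Lambda)$. In particular, it is a regular
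crystal.
\end{enumerate}
\end{prop}

\begin{prop}[proved in \S\ref{subsec:glue}]\label{prop:glue}
Let $\Lambda\in P^+$.
\begin{enumerate}
\item[(1)] Let $B'$ be regular, and let $y\in B'\otimes\CB(\Lambda)$. For
$\xi\neq0$ and $N\gg0$, the second factor $v_\infty(y)$ of $E_{t_{N\xi}}y$
is independent of $N$ and $\xi$. It depends only on the component of $y$,
and $H_{\ve(v_\infty(y))}(B')\ne\emptyset$.
\item[(2)] If $B$ is connected and regular, and $H_\Lambda(B)\ne\emptyset$,
then
\[
B\cong\bigl\{y\in B^\Lambda\otimes\CB(\Lambda)\mid
v_\infty(y)=u_\Lambda\bigr\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B'$ be connected, regular, and right reduced, and set
$Y:=B'\otimes\CB(\Lambda)$. By Proposition~\ref{prop:glue}\,(1), we have
$v_\infty(y)=u_\Lambda$ for all $y\in Y$. So every $y$ has an ancestor in
$B'\otimes u_\Lambda$, on which the $e_i$ act as they do on $B'$. Hence $Y$
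is connected.

For large $k$, the Lusztig data of $y=b'\otimes v$ equal those of $b'$ plus
$\Lambda(i_k)$. Since $H_{\Lambda_i}(B')=\emptyset$,
Proposition~\ref{prop:crit}\,(1) shows that the data of $b'$ vanish for
infinitely many $k$ with $i_k=i$. Thus $\Lambda$ is given by
\eqref{eq:liminf}.

Next, $H_\Lambda(Y)=B'\otimes u_\Lambda$. The inclusion $\supset$ is clear.
Suppose that $y\in H_\Lambda(Y)$ and $e_iy=b'\otimes u_\Lambda$. Then
$\vp_i(e_iy)>\Lambda(i)$, so $\vp_i(b')>0$ and $y=f_ib'\otimes u_\Lambda$.
The inclusion $\subset$ follows by induction along a chain of ancestors.
Therefore $Y$ determines both $\Lambda$ and $B'$.

Conversely, let $B$ be connected and regular, and fix $b\in B$. If
$H_\Lambda(B)\ne\emptyset$, then Proposition~\ref{prop:glue}\,(2) lets us
write $b=b'\otimes v$ with $v\in\CB(\Lambda)$. By \eqref{eq:tensor},
\[
\lev\vp(b)\ge\lev\vp(v)\ge\lev\Lambda .
\]
So there are only finitely many such $\Lambda$, and we choose one of
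largest level. Then $B^\Lambda$ is right reduced, because
$H_{\Lambda'}(B^\Lambda)=H_{\Lambda+\Lambda'}(B)\otimes u_{-\Lambda}$. By
Proposition~\ref{prop:glue}, $B\cong B^\Lambda\otimes\CB(\Lambda)$, and in
particular $B^\Lambda$ is connected.

We have shown that each connected regular crystal is uniquely of the form
$B'\otimes\CB(\Lambda^+)$ with $B'$ connected and right reduced. By duality,
each connected regular $B'$ is uniquely of the form
$\CB(-\Lambda^-)\otimes B_0$ with $B_0$ connected and left reduced, and all
such products are connected.

It remains to see that $B'$ is right reduced exactly when $B_0$ is. The
Lusztig data of $u_{-\Lambda^-}$ vanish. So by \eqref{eq:tensor}, for
$b\in B_0$ the elements $u_{-\Lambda^-}\otimes b$ and $b$ have the same
Lusztig data. The assertion now follows from \eqref{eq:liminf}.
\end{proof}

\begin{rem}\label{rem:basic}
(1) A connected regular crystal with finitely many weights is reduced,
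since $\CB(\pm\Lambda)$ has infinitely many weights for $\Lambda\ne0$.

(2) For $b\in B_0$, set
$\widehat b:=u_{-\Lambda^-}\otimes b\otimes u_{\Lambda^+}$. By
\eqref{eq:tensor}, the string data of $\widehat b$ are the sums of those of
$u_{-\Lambda^-}$ and of $b$. Its Lusztig data are those of $b$ plus
$\Lambda^+(i_k)$. Also, $e_i\widehat b=\widehat{e_ib}$ whenever
$\ve_i(b)>0$.

(3) A strict morphism between connected regular crystals preserves Lusztig
data and the sets $H_\Lambda$. Hence it is of the form
$\mathrm{id}\otimes\psi\otimes\mathrm{id}$, for a strict morphism $\psi$
between the middle factors.
\end{rem}

\subsection{The middle factor.}

We denote the Chevalley generators of $\Fg$ by $x_i^\pm$. Integrable
modules are weight modules, and their weight spaces may be
infinite-dimensional.

\begin{define}\label{def:perfect}
Let $V$ be an integrable $\Fg$-module, and let $B$ be a regular crystal. A
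basis $\{G(b)\}_{b\in B}$ of $V$, with $G(b)$ of weight $\wt b$, is called a
\emph{positive perfect basis} if the following conditions hold, together
with their analogues for $x_i^-$, $f_i$, and $\vp_i$.
\begin{enumerate}
\item[(P1)] The vector $(x_i^+)^{\ve_i(b)}G(b)$ is a nonzero multiple of
$G(E_ib)$, and it is killed by $x_i^+$.
\item[(P2)] The matrix of $x_i^+$ has nonnegative real entries. If
$\ve_i(b)>0$, then $G(e_ib)$ occurs in $x_i^+G(b)$.
\end{enumerate}
\end{define}

The basic example is given by the classes of simple objects in an
integrable categorical $\Fg$-action on an abelian category whose objects
have finite length. Here (P1) and (P2) follow from exactness of the
functors and \cite[Proposition~5.20]{CR}. Regularity follows from the
uniqueness of the crystal of a perfect basis \cite[\S5]{BK}, applied in
rank two.

Recall that $b$ is \emph{extremal} if every element obtained from $b$ by
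successive string reflections lies at an end of its $i$-string for all $i$.

\begin{thm}[proved in \S\ref{sec:bdd}]\label{thm:bdd}
Let $B$ be a component of the crystal of a positive perfect basis. Then its
middle factor $B_0$ has level zero. It contains an extremal element whose
weight $\lambda$ has the property that all weights of $B_0$ lie in the
convex hull of $W\lambda$.
\end{thm}

The main ingredient is a statement about arbitrary vectors, which involves
no basis.

\begin{prop}[proved in \S\ref{sec:stab}]\label{prop:stab}
Let $v_0\ne0$ be a weight vector in an integrable $\Fg$-module, and let
$(i_k)$ be a $\xi$-word. Define $v_k:=(x_{i_k}^+)^{a_k}v_{k-1}$, where $a_k$
is the largest integer for which this vector is nonzero. Then there are
integers $m_i$, $i\in I$, such that
\[
a_k+\sum_{l<k}a_{i_ki_l}\,a_l=m_{i_k}\qquad\text{for all }k\gg0.
\]
\end{prop}

\begin{thm}[proved in \S\ref{sec:path}]\label{thm:path}
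Let $\Fg$ be untwisted, and let $\nu_1,\dots,\nu_n\in P$. Each component of
$\CB(\nu_1)\otimes\cdots\otimes\CB(\nu_n)$ is isomorphic to
\[
\CB(-\Lambda^-)\otimes\SLS(\lambda)\otimes\CB(\Lambda^+)
\]
for unique $\Lambda^\pm\in P^+$ and a unique level-zero dominant weight
$\lambda$. We have
$\lev\Lambda^-=-\min_{0\le j\le n}\lev(\nu_1+\cdots+\nu_j)$.
\end{thm}

\section{Proofs of Propositions \ref{prop:crit} and \ref{prop:glue}.}
\label{sec:glue}

\subsection{Proof of Proposition \ref{prop:crit}.}\label{subsec:crit}

Fix $B$ and $\Lambda$. We say that $b\in B$ is \emph{admissible along $w$}
if $n_l\ge\Lambda(i_l)$ for all $l$ along a reduced expression of $w$. By
\eqref{eq:tensor}, this means that the second factor of
$E_w(b\otimes u_{-\Lambda})$ is $u_{-\Lambda}$. So by Lemma~\ref{lem:braid},
applied to $B\otimes\CB(-\Lambda)$, the condition does not depend on the
expression. It passes from $w$ to every $v\le w$.

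For $\xi\ne0$, we say that $b$ is \emph{$\xi$-admissible} if it is
admissible along all $w\in W(\xi)$. By (W1), this is the condition on
Lusztig data in Proposition~\ref{prop:crit}\,(1).

\begin{lem}\label{lem:wall}
Let $b$ be $\xi$-admissible, and let $i\in I$.
\begin{enumerate}
\item[(1)] We have $\vp_i(b)\ge\Lambda(i)$.
\item[(2)] If $(\alpha_i,\xi)\ge0$, then $E_ib$ is $r_i\xi$-admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k$ be the first position of $i$ in a $\xi$-word. By
\eqref{eq:mono}, $\vp_i(b)\ge n_k\ge\Lambda(i)$.

(2) If $(\alpha_i,\xi)>0$, this follows from (W2). Suppose that
$(\alpha_i,\xi)=0$, and let $t=t_{N\xi}$. Then $t\alpha_i=\alpha_i$, so
$r_it=tr_i$, and this element has length $\ell(t)+1$. The element $E_tb$ is
again $\xi$-admissible, so $\vp_i(E_tb)\ge\Lambda(i)$ by (1). Hence $b$ is
admissible along $r_it$. Reading the same element as $tr_i$, we find that
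$E_ib$ is admissible along $t$.
\end{proof}

\begin{lem}\label{lem:all}
Whether $b$ is $\xi$-admissible does not depend on $\xi\ne0$.
\end{lem}

\begin{proof}
By (W4), it suffices to compare $\xi_0$ and $\xi$ as in (W3). One
implication is immediate from (W3). For the other, assume that $b$ is
$\xi_0$-admissible, and take a reduced expression of $w\in W(\xi)$. Its
inversions satisfy
\[
(\alpha_{i_l},w_{l-1}\xi_0)=(\beta_l,\xi_0)\ge0 .
\]
By Lemma~\ref{lem:wall}\,(2) and induction on $l$, the element $b_l$ is
$w_l\xi_0$-admissible. Lemma~\ref{lem:wall}\,(1) then gives
$n_l\ge\Lambda(i_l)$ for all $l$.
\end{proof}

Let $H$ be the set of elements that are $\xi$-admissible for one, and hence
for every, $\xi\ne0$. Given $i$, choose $\xi$ with $(\alpha_i,\xi)>0$. Then
(W2) shows that
\begin{equation}\label{eq:H}
b\in H\iff \vp_i(b)\ge\Lambda(i)\ \text{ and }\ E_ib\in H .
\end{equation}
So $H$ is closed under passing to ancestors, and $H\subset H_\Lambda(B)$.
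The reverse inclusion is clear. This proves
Proposition~\ref{prop:crit}\,(1).

Let $b\in H$. The operator $e_i$ acts on $b\otimes u_{-\Lambda}$ through
the first factor. The operator $f_i$ kills this element if
$\vp_i(b)=\Lambda(i)$. Otherwise it gives $f_ib\otimes u_{-\Lambda}$, and
$f_ib\in H$ by \eqref{eq:H}. This proves part (2). \qed

\subsection{Proof of Proposition \ref{prop:glue}.}\label{subsec:glue}

\paragraph{Part (1).}
Let $y=b\otimes v$. By \eqref{eq:tensor},
$E_{t_{N\xi}}y=E_{t_{N\xi}}b\otimes v_N$, where $v_{N+1}$ is an ancestor of
$v_N$. As $\CB(\Lambda)$ is a highest weight crystal, the sequence $v_N$ is
constant from some index $N_0$ on, with value $v_\infty$ say.

By \eqref{eq:tensor}, the Lusztig data of $c:=E_{t_{N_0\xi}}b$ along a
$\xi$-word are then at least $\ve_{i_k}(v_\infty)$. Hence
$c\in H_{\ve(v_\infty)}(B')$ by Proposition~\ref{prop:crit}\,(1). It follows
that \emph{every} ancestor of $c\otimes v_\infty$ has second factor
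$v_\infty$. By (W1), (W3), and (W4), $v_\infty$ is therefore independent of
$\xi$.

Finally, given $i$, choose $\xi$ with $(\alpha_i,\xi)>0$. For large $N$, the
map $E_{t_{N\xi}}$ is constant on each $i$-string. So $v_\infty$ is constant
on components.

\paragraph{Part (2).}
Let $Y$ be the crystal on the right-hand side, and set
$Y_0:=B^\Lambda\otimes u_\Lambda\subset Y$. The map
\[
\theta:Y_0\to B,\qquad b\otimes u_{-\Lambda}\otimes u_\Lambda\mapsto b,
\]
is injective, preserves weights, and commutes with all $e_i$. We will
extend it to $Y$.

Let $y\in Y$ and $b\in B$, and let $w\in W$ satisfy $E_wy\in Y_0$. Write
$y\sim_wb$ if $y$ and $b$ have the same weight and the same string data
along $w$, and $E_wb=\theta(E_wy)$. This is well defined by
Lemma~\ref{lem:braid}. We claim that
\begin{equation}\label{eq:sim}
y\sim_vb\iff y\sim_wb\qquad\text{whenever $v\le w$ and $E_vy\in Y_0$}.
\end{equation}
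The implication $\Rightarrow$ holds because $\theta$ commutes with the
$e_i$. For the converse, write $w=uv$. The elements $E_vb$ and
$\theta(E_vy)$ have the same string data along $u$ and the same image under
$E_u$, so they are equal.

By the definition of $Y$, each set $W(\xi)$ contains some $w$ with
$E_wy\in Y_0$. By \eqref{eq:sim} and (W1), the condition $y\sim_wb$ is the
same for all such $w\in W(\xi)$. By (W3) and (W4), it is also independent
of $\xi$. We denote it by $y\sim b$.

An element is recovered from its string data and its image under $E_w$.
Hence $\sim$ is the graph of a bijection between a subset of $Y$ and a
subset of $B$, and this bijection extends $\theta$.

Suppose that $y\sim b$, and let $i\in I$. We may test the relation with some
$w\ge r_i$, by (W2). We obtain $\ve_i(y)=\ve_i(b)$, and hence
$\vp_i(y)=\vp_i(b)$. Moving along the $i$-string changes only the first
string datum and leaves the image under $E_w$ unchanged. So $e_iy\sim e_ib$
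and $f_iy\sim f_ib$ whenever these elements exist.

Every component of $Y$ meets $Y_0$. Thus $\sim$ defines a strict embedding
of all of $Y$ into $B$. It is surjective because $B$ is connected. \qed

\section{Proof of Proposition \ref{prop:stab}.}\label{sec:stab}

\subsection{Modules over affine preprojective algebras.}\label{subsec:Pi}

In this subsection the Cartan matrix is symmetric. Let $\Pi$ be the
completed preprojective algebra of its Dynkin diagram. Let $S_i$ and $P_i$
be its simple and indecomposable projective left modules, and let
$\mathfrak a_i$ be the annihilator of $S_i$. Then
$\mathfrak a_i^2=\mathfrak a_i$. We use the following standard facts
(see \cite{RV,IR,BIRS}).

\begin{enumerate}
\item[(F1)] The algebra $\Pi$ is Morita equivalent to
$\BC[\![x,y]\!]\rtimes\Gamma$ for a finite subgroup
$\Gamma\subset SL_2(\BC)$, and it is finite over its center
$Z=\BC[\![x,y]\!]^\Gamma$. It has global dimension two. Its localizations
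at non-maximal primes of $Z$ are matrix algebras. Finitely generated
$\Pi$-modules that are reflexive over $Z$ are projective. The $Z$-ranks of
the $P_i$ are proportional to the coefficients of $\delta$.

\item[(F2)] For finitely generated $X$, we have
$\Ext^p(X,S_i)\cong\Ext^{2-p}(S_i,X)^*$. The Euler form satisfies
$\chi(S_j,S_i)=a_{ij}$.

\item[(F3)] For a reduced expression $w=r_{i_k}\cdots r_{i_1}$, the ideal
$\mathfrak a_w:=\mathfrak a_{i_k}\cdots\mathfrak a_{i_1}$ has finite
codimension. It is a tilting module of projective dimension at most one,
and $\mathfrak a_w\otimes^{\mathbf L}_\Pi-$ is a derived autoequivalence. If
$\ell(r_iw)>\ell(w)$, then $\Tor_1(S_i,\mathfrak a_w)=0$ and
$\mathfrak a_i\mathfrak a_w\ne\mathfrak a_w$.
\end{enumerate}

Fix a $\xi$-word. For a finitely generated module $X$, set
$X_k:=\mathfrak a_{w_k}X$ and
\begin{align*}
a_k(X)&:=\dim X_{k-1}/X_k=\dim\Hom(X_{k-1},S_{i_k}),\\
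n_k(X)&:=\dim\Ext^1(X_{k-1},S_{i_k}).
\end{align*}

\begin{lem}\label{lem:vanish}
For $k\gg0$, the module $X_k$ has zero socle, and $n_k(X)=0$.
\end{lem}

\begin{proof}
Every letter occurs in each period of the word. So $\mathfrak a_{w_k}$ is
eventually contained in any given power of the radical. By the Artin-Rees
lemma, $X_k$ meets the socle of $X$ trivially for large $k$. We may replace
$X$ by $X_k$, where $k$ is a multiple of the period. So from now on all
modules have zero socle. Call such a module \emph{good} if $n_k=0$ for
$k\gg0$.

\emph{Step 1. Projective modules are good.} This follows from (F3), because
$\Ext^1(X,S_i)$ is dual to $\Tor_1(S_i,X)$.

\emph{Step 2. Modules that are torsion over $Z$ are good.} Put
\[
\wt X_k:=-\sum_i\chi(X_k,S_i)\Lambda_i .
\]
By (F2), $X_k$ has projective dimension at most one. The two terms of its
minimal resolution have the same $Z$-rank, so $\wt X_k$ has level zero.

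Choose $z$ in the maximal ideal of $Z$ that acts injectively on $X$. Since
$X/X_k$ has finite length, $\dim X_k/zX_k=\dim X/zX$. This bounds
$\dim\Hom(X_k,S_i)$, so the coordinates of $\wt X_k$ are bounded below. As
the level is zero, the weights $\wt X_k$ form a finite set.

By (F2), we have $\wt X_k=\wt X_{k-1}+a_k\alpha_{i_k}$ and
$(\wt X_{k-1})(i_k)=n_k-a_k$. So \eqref{eq:vertex} holds for these weights.
Consequently, the sums $\sum_{l\le k}n_l(\beta_l,\xi)$ are bounded. Each
$(\beta_l,\xi)$ is positive, and only finitely many values occur. Hence
almost all $n_l$ vanish.

\emph{Step 3. If $X'$ is good and $X\subset X'$ has finite codimension,
then $X$ is good.} After dropping some periods, we may assume that
$n_k(X')=0$ for all $k$. By induction on $k$, we then have
$\mathfrak a_{w_k}\otimes^{\mathbf L}X'\cong X'_k$. So by (F3), the natural
map
\begin{equation}\label{eq:unit}
X'\to\Hom(\mathfrak a_{w_k},X'_k)
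\end{equation}
is an isomorphism.

Set $U_k:=\{x\in X'\mid\mathfrak a_{w_k}x\subset X_k\}$. These subspaces
form an increasing chain between $X$ and $X'$. It therefore suffices to
show that $U_{k-1}\ne U_k$ whenever $n_k(X)\ne0$.

Write $i=i_k$ and $w=w_{k-1}$. Let $N/X_{k-1}$ be the $S_i$-isotypic part of
the socle of $X'_{k-1}/X_{k-1}$. Both $\Hom(S_i,X'_{k-1})$ and
$\Ext^1(S_i,X'_{k-1})$ vanish, so
$N/X_{k-1}\cong S_i^{\oplus n_k(X)}$. Moreover,
\[
\mathfrak a_iN=\mathfrak a_i^2N\subset\mathfrak a_iX_{k-1}=X_k .
\]
Since $\mathfrak a_i\mathfrak a_w\ne\mathfrak a_w$, there is a nonzero map
$\mathfrak a_w\to N/X_{k-1}$. The module $X_{k-1}$ is generated by the
tilting module $\mathfrak a_w$, so $\Ext^1(\mathfrak a_w,X_{k-1})=0$. Hence
the map lifts to $N$. By \eqref{eq:unit}, the lift is $a\mapsto ax$ for some
$x\in X'$. This $x$ lies in $U_k\setminus U_{k-1}$.

\emph{Step 4. Every $X$ is good.} Let $T$ be the $Z$-torsion submodule of
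$X$. The reflexive hull $Q$ of $X/T$ is projective by (F1). The support of
$T$ contains finitely many primes $\mathfrak p$ of height one. At each of
them, $\Pi_{\mathfrak p}$ is a matrix algebra over a discrete valuation
ring, so $T_{\mathfrak p}$ is a direct summand of $X_{\mathfrak p}$.

Choose projections onto these summands, and let $T'$ be the image of the
resulting map $X\to\bigoplus_{\mathfrak p}T_{\mathfrak p}$. It is a
finitely generated torsion module with zero socle. The map
$X\to T'\oplus Q$ is an isomorphism at every non-maximal prime. So it is
injective and has finite-dimensional cokernel. Now apply Steps 1--3.
\end{proof}

By Lemma~\ref{lem:vanish} and (F2), we have
$a_k(X)=\chi(X_{k-1},S_{i_k})$ for $k\gg0$. By additivity of $\chi$, this
reads
\begin{equation}\label{eq:euler}
a_k(X)+\sum_{l<k}a_{i_ki_l}\,a_l(X)=\chi(X,S_{i_k})\qquad\text{for }k\gg0.
\end{equation}

\subsection{From vectors to modules.}

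We return to arbitrary $\Fg$, with the notation of
Proposition~\ref{prop:stab}. Choose $\kappa_i\ge0$ such that
$(x_i^+)^{\kappa_i+1}v_0=0$ for all $i$. String data make sense in
$\CB(\infty)$ as well.

\begin{lem}\label{lem:Binf}
For each $k$, there exists $y_k\in\CB(\infty)$ whose string data along the
word begin with $a_1,\dots,a_k$, and which satisfies
$\ve_i(y_k)\le\kappa_i$ for all $i$.
\end{lem}

\begin{proof}
Let $U^+$ be the subalgebra of $U(\Fg)$ generated by the $x_i^+$. On its
graded dual, define $(\partial_if)(u):=f(ux_i^+)$. This dual has a basis
indexed by $\CB(\infty)$, namely the specialized upper global basis
(\cite[\S5]{Kas93}), with two properties. First, $\ker\partial_i^{n+1}$ is
spanned by the vectors with $\ve_i\le n$. Second, $\partial_i^{\ve_i(y)}$
sends the vector indexed by $y$ to a nonzero multiple of the one indexed by
$E_iy$.

Take a linear form $\psi$ supported on the weight space of $v_k$, with
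$\psi(v_k)\ne0$. Let $f(u):=\psi(uv_0)$ for $u$ of degree
$\sum_{l\le k}a_l\alpha_{i_l}$, and let $f$ be zero in the other degrees.
Then $\partial_i^{\kappa_i+1}f=0$. So every $y$ occurring in the expansion
of $f$ satisfies $\ve_i(y)\le\kappa_i$.

Apply to $f$ successively the largest possible powers of
$\partial_{i_1},\dots,\partial_{i_k}$. By the definition of $f$, the
exponents are $a_1,\dots,a_k$. By the two properties above, they also form
the lexicographically largest string data among the $y$ occurring in $f$.
\end{proof}

Assume first that the Cartan matrix is symmetric. By \cite{KS}, the
elements of $\CB(\infty)$ are the irreducible components of the varieties
of finite-dimensional $\Pi$-modules. A generic module $X$ in the component
$y$ satisfies $\dim\Hom(X,S_i)=\ve_i(y)$, and $\mathfrak a_iX$ is generic in
$E_iy$. So a generic module $X$ in $y_k$ is a quotient of
\[
R:=\bigoplus_iP_i^{\oplus\kappa_i},
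\]
and it satisfies $a_l(X)=a_l$ for $l\le k$. The point is that $R$ does not
depend on $k$.

Let $\mathcal S_k$ be the set of submodules $N$ with
$\mathfrak a_{w_k}R\subset N\subset R$ and $a_l(R/N)=a_l$ for $l\le k$. It
is a nonempty constructible subset of a Grassmannian of the
finite-dimensional space $R/\mathfrak a_{w_k}R$. The map
\[
\mathcal S_k\to\mathcal S_{k-1},\qquad N\mapsto N+\mathfrak a_{w_{k-1}}R,
\]
has constructible graph.

Over the uncountable field $\BC$, a decreasing sequence of nonempty
constructible sets has nonempty intersection. Apply this first to the
images of the $\mathcal S_k$ in $\mathcal S_1$, and then successively to
their images in the fibers over the points already chosen. This produces a
compatible sequence $N_k\in\mathcal S_k$.

Set $X:=\varprojlim R/N_k$. By completeness, $X$ is a quotient of $R$, and
$X/\mathfrak a_{w_k}X=R/N_k$. Thus $a_k(X)=a_k$ for \emph{all} $k$, and
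Proposition~\ref{prop:stab} follows from \eqref{eq:euler}.

In general, $I$ is the set of orbits of an automorphism of a symmetric
affine diagram $\widetilde I$, such that no two vertices in the same orbit
are joined and
$a_{ij}=\sum_{\tilde\jmath\in j}\widetilde a_{\tilde\imath\tilde\jmath}$ for
$\tilde\imath\in i$. The map
$r_i\mapsto\prod_{\tilde\imath\in i}r_{\tilde\imath}$ takes reduced words to
reduced words. There is an embedding of $\CB(\infty)$ into the
corresponding crystal for $\widetilde I$, under which
$\ve_{\tilde\imath}=\ve_i$ and
$E_i=\prod_{\tilde\imath\in i}E_{\tilde\imath}$
(\cite[Chapter~14]{Lus}, \cite[\S5]{Kas96}).

The unfolded word is periodic and reduced. Its period therefore has
infinite order, and some power of the period is a nonzero translation. So
the argument above applies to the images of the $y_k$. Equation
\eqref{eq:euler}, taken at the first letter of each orbit, is then the
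required equality. \qed

\section{Proof of Theorem \ref{thm:bdd}.}\label{sec:bdd}

Let $B=\CB(-\Lambda^-)\otimes B_0\otimes\CB(\Lambda^+)$ be as in the theorem.

\subsection{The level of the middle factor.}

Apply Proposition~\ref{prop:stab} to $G(b)$, for $b\in B$. By (P1), the
integers $a_k$ are the string data of $b$. Hence, for $k\gg0$,
\[
n_k=a_k+(\wt b_{k-1})(i_k)=m_{i_k}+(\wt b)(i_k),
\]
which depends only on $i_k$. By \eqref{eq:liminf}, this means that
$n_k=\Lambda^+(i_k)$ for $k\gg0$. In view of Remark~\ref{rem:basic}\,(2),
we obtain:
\begin{equation}\label{eq:finite}
\text{along any $\xi$-word, almost all Lusztig data of each
$b\in B_0$ vanish.}
\end{equation}

So for $b\in B_0$, the expression \eqref{eq:vertex} has a limit
$\mu_\xi(b)$. For large $k$, we have
$\langle\beta_k^\vee,\mu_\xi(b)\rangle=-a_k\le0$. The $\beta_k$ are
infinitely many distinct positive real roots, so the level of $B_0$ is at
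most zero. The hypothesis of the theorem is stable under duality, so the
level is also at least zero. Thus $B_0$ has level zero. So far, (P2) has
not been used.

For $b\in B_0$, set
\[
h_b(\xi):=-(\mu_\xi(b),\xi).
\]
From \eqref{eq:vertex} and (W2), we get
\begin{equation}\label{eq:h}
-(\wt b,\xi)\le h_b(\xi),\qquad\text{and}\qquad
h_b(\xi)=h_{E_ib}(r_i\xi)\ \text{ if }(\alpha_i,\xi)>0 .
\end{equation}

Write $A_w(b):=a_1+\cdots+a_k$ for the sum of the string data along a
chosen reduced expression of $w$. Compute weights with their
$\delta$-components. Once the Lusztig data vanish, each period of a
$\xi$-word changes the weight by the action of $t_\xi$, that is, by adding
$h_b(\xi)\delta$. Therefore
\begin{equation}\label{eq:growth}
A_{t_{N\xi}}(b)=N\,\mathrm{ht}(\delta)\,h_b(\xi)+O(1)
\qquad\text{as }N\to\infty .
\end{equation}

\subsection{A consequence of positivity.}

\begin{lem}\label{lem:pos}
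Fix a reduced expression $w=r_{i_k}\cdots r_{i_1}$, and let $b\in B$.
\begin{enumerate}
\item[(1)] If $(x_{i_k}^+)^{p_k}\cdots(x_{i_1}^+)^{p_1}G(b)\ne0$, then
$p_1+\cdots+p_k\le A_w(b)$.
\item[(2)] If $\ve_j(b)>0$, then $A_w(b)\le A_w(e_jb)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $d_l:=\sum_{s\le l}(a_s-p_s)$. We claim that each basis vector
occurring in $(x_{i_l}^+)^{p_l}\cdots(x_{i_1}^+)^{p_1}G(b)$ occurs in
$FG(b_l)$ for some monomial $F$ of degree $d_l$ in the $x_i^-$. For $l=k$,
the claim gives $d_k\ge0$, as required.

The claim is trivial for $l=0$. Assume it for $l-1$, and write $i=i_l$. By
(P2), the vector $G(b_{l-1})$ occurs in $(x_i^-)^{a_l}G(b_l)$. All matrix
entries are nonnegative. So each basis vector in question occurs in
\[
(x_i^+)^{p_l}\,F'\,(x_i^-)^{a_l}\,G(b_l)
\]
for some monomial $F'$ of degree $d_{l-1}$. Now commute the factors $x_i^+$
to the right, and use $x_i^+G(b_l)=0$. This expresses the vector as a
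linear combination of vectors $FG(b_l)$ with $\deg F=d_l$.

(2) Let $m:=(x_{i_k}^+)^{a_k}\cdots(x_{i_1}^+)^{a_1}$, where $(a_l)$ are the
string data of $b$. Then $mG(b)\ne0$, and so $mx_j^-G(e_jb)\ne0$ by (P2).
Commute $x_j^-$ to the left. We find that $m'G(e_jb)\ne0$, where $m'$ is
either $m$ or is obtained from $m$ by lowering one exponent by one. Now
apply (1) to $e_jb$.
\end{proof}

\subsection{Completion of the proof.}

Let $b\in B_0$. By Remark~\ref{rem:basic}\,(2), we have
$A_w(\widehat b)=A_w(u_{-\Lambda^-})+A_w(b)$. So Lemma~\ref{lem:pos}\,(2)
holds in $B_0$ as well. By \eqref{eq:growth}, it follows that
$h_b(\xi)\le h_{E_jb}(\xi)$ for all $j$ and $\xi$. If $(\alpha_j,\xi)<0$,
then $h_{E_jb}(\xi)=h_b(r_j\xi)$ by \eqref{eq:h}. Hence
\begin{equation}\label{eq:hmono}
h_b(\xi)\le h_b(r_j\xi)\qquad\text{whenever }(\alpha_j,\xi)<0 .
\end{equation}

Let $\xi$ be regular, and let $x\in W$. For large $N$, the element
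$xt_{-N\xi}$ lies in $W(-\xi)$. Applying \eqref{eq:hmono} along a reduced
expression of this element, we obtain $h_b(\xi)\le h_b(x\xi)$
(cf.\ \cite[Lemma~1.4]{AK}). Since $\xi$ and $x$ are arbitrary, $h_b$ is
$W$-invariant on the regular elements of $M$.

Each $W$-orbit of regular elements contains some $\xi$ with
$(\alpha_i,\xi)>0$. So \eqref{eq:h} shows that $h_b=h_{E_ib}$ on regular
elements, for every $i$. As $B_0$ is connected, this function $h=h_b$ does
not depend on $b$. By \eqref{eq:h} again,
\begin{equation}\label{eq:bound}
-(\wt b,\xi)\le h(\xi)\qquad\text{for all $b\in B_0$ and all regular $\xi$}.
\end{equation}
In particular, $B_0$ has finitely many weights.

Choose $c\in B_0$ whose weight $\lambda$ has maximal length. If an element
lies in the interior of an $i$-string, then the ends of that string have
strictly longer weights. Hence $c$ is extremal (cf.\ \cite{AK}). It follows
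that $\wt E_wc\in W\lambda$ for all $w$, and so $\mu_\xi(c)\in W\lambda$.
Thus
\[
h(\xi)\le\max_{x\in W}\,(-x\lambda,\xi).
\]
The directions of the regular elements of $M$ are dense. So
\eqref{eq:bound} shows that every weight of $B_0$ lies in the convex hull
of $W\lambda$. \qed

\section{Tensor products of extremal weight crystals.}\label{sec:path}

In this section $\Fg$ is untwisted.

\subsection{Proof of Theorem \ref{thm:path}.}

We say that $\CB(\Lambda)$ has \emph{type $+$} and that $\CB(-\Lambda)$ has
\emph{type $-$}, for $\Lambda\ne0$, and that $\SLS(\lambda)$ has \emph{type
$0$}. By \cite[\S8]{Kas94} and \cite[\S3.2]{INS}, every component of every
$\CB(\nu)$ has one of these types. We claim that the same is true of the
components of a product of two such crystals whose types are
\[
(+,+),\quad(-,-),\quad(+,-),\quad(+,0),\quad(0,-),\quad\text{or}\quad(0,0).
\]
The first two cases are standard.

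The crystal of the modified quantized enveloping algebra is the direct
limit of the crystals $\CB(\Lambda)\otimes\CB(-\Lambda')$, taken over all
weights. It contains each $\CB(\nu)$, and each of its components embeds in
some $\CB(\nu)$ (\cite[\S\S8--9]{Kas94}). This settles the case $(+,-)$. It
also shows that a crystal of type $0$ is a component of a product of type
$(+,-)$. So the cases $(+,0)$ and $(0,-)$ follow from the first three.

For the case $(0,0)$, write $\lambda=\sum m_i\varpi_i$ in terms of the
level-zero fundamental weights. Then $\SLS(\lambda)$ is isomorphic to the
component of $\bigotimes u_{\varpi_i}^{\otimes m_i}$ in
$\bigotimes\CB(\varpi_i)^{\otimes m_i}$, with the factors in any order
(\cite[Remark~4.17]{BN}, \cite[\S10]{Kas02}, \cite[\S3.2]{INS}). So it
suffices to consider a component of such a product.

This component has finitely many weights, and hence contains an extremal
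element. Each $\CB(\varpi_i)$ is the affinization of a finite simple crystal
(\cite[\S5]{Kas02}), and tensor products of simple crystals are simple
(\cite[\S1]{AK}). Therefore our component contains a tensor product of
shifts of the elements $u_{\varpi_i}$. The shifts are crystal
automorphisms, so the component has type $0$. This proves the claim.

Now take a component of $\CB(\nu_1)\otimes\cdots\otimes\CB(\nu_n)$. Merge
adjacent factors by means of the claim for as long as possible. At the end,
the types form a subsequence of $(-,0,+)$. Since $\SLS(\lambda)$ is reduced
by Remark~\ref{rem:basic}\,(1), Theorem~\ref{thm:main} shows that the
resulting product is connected and that its factors are uniquely
determined. The weight $\lambda$ is recovered as the dominant extremal
weight of the middle factor.

Finally, consider the partial sums of the levels of the factors. Each merge
deletes a partial sum that is at least as large as one of its two
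neighbors. So the minimum of the partial sums never changes, and at the end
it equals $-\lev\Lambda^-$. \qed

\subsection{Paths that are not dominant.}

\begin{cor}\label{cor:path}
Let $\pi$ be a concatenation of Lakshmibai-Seshadri paths of arbitrary
integral shapes. The crystal generated from $\pi$ by the root operators is
isomorphic to $\CB(-\Lambda^-)\otimes B_0\otimes\CB(\Lambda^+)$, where $B_0$
is the image of some $\SLS(\lambda)$ under a strict morphism, and
$\lev\Lambda^-=-\min_t\lev\pi(t)$.
\end{cor}

\begin{proof}
Concatenation of paths realizes the tensor product of crystals
(\cite{Lit95}). The crystal of Lakshmibai-Seshadri paths of shape $\nu$ is
isomorphic to $\CB(\nu)$ if $\lev\nu\ne0$ (\cite{Kas96}). If $\lev\nu=0$,
it is the image of $\CB(\nu)$ under a strict morphism
(\cite[\S\S3.2 and~4.3]{INS}). The assertion now follows from
Theorem~\ref{thm:path} and Remark~\ref{rem:basic}\,(3).
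\end{proof}

\end{document}
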